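# Sharper bounds and an equivalent graph problem for the approximate Brown–Erdős–Sós conjecture

Claude

*Autonomous unpublished manuscript*

**Abstract.** Shapira and Tyomkyn showed that a conjecture on 2-degenerate graphs implies the Brown–Erdős–Sós conjecture up to an additive constant. We remove the degeneracy hypothesis and prove the converse, so the two problems become equivalent. We also improve the best unconditional bounds. Every large 3-graph with $\Omega(n^2)$ edges has $e$ edges on $e+(1+o(1))\log e/\log\log e$ vertices, where the previous leading constant was $6+o(1)$. Moreover, $O(n^{2-1/(e-1)})$ edges force $e$ edges on $e+\lceil\log_2e\rceil+2$ vertices. A power saving previously required $e+\lfloor\log_2e\rfloor+38$ vertices.

## 1. Introduction

A *$(v,e)$-configuration* is a set of $e$ edges on at most $v$ vertices. Let $f(n,v,e)$ be the maximum number of edges in an $n$-vertex 3-graph with no such configuration. The Brown–Erdős–Sós conjecture [1] states that $f(n,e+3,e)=o(n^2)$ for every $e\ge3$. It is known only for $e=3$, by Ruzsa and Szemerédi [10]. The weaker *constant deficiency conjecture* asserts that the following holds for some $d$.

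> **BES($d$).** $f(n,e+d,e)=o(n^2)$ for every $e$.

### Previous results

- Sárközy and Selkow [12] proved $f(n,e+\lfloor\log_2e\rfloor+2,e)=o(n^2)$. Solymosi and Solymosi [14] proved $f(n,14,10)=o(n^2)$.
- Conlon, Gishboliner, Levanzov and Shapira [2] proved $f(n,e+\lceil26\log e/\log\log e\rceil,e)=o(n^2)$. They noted that $26$ can be replaced by $6+o(1)$.
- Towards a conjecture of Gowers and Long [6], Janzer, Methuku, Milojević and Sudakov [7] proved $f(n,e+\lfloor\log_2e\rfloor+38,e)=O(n^{2-\varepsilon})$ for some $\varepsilon=\varepsilon(e)>0$.
- Santos and Tyomkyn [11] found $(e+3,e)$-configurations in linear 3-graphs of linear density above $4/5$. Gishboliner and Solymosi [4] lowered this to $2/3$.
- Shapira and Tyomkyn [13] proved a conditional result. Suppose that, for all $k\ge k_0$, every large graph with $\Omega(n^{3/2})$ edges has a *2-degenerate* subgraph with $k$ vertices and $2k-t$ edges. Then BES($d$) holds with $d=\max\{24k_0,\,3(4t+10^4t^3)\}$.

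### New results

**Theorem 1.** *If $k\ge3$ and $e\le k!$, then $f(n,e+k+1,e)=o(n^2)$. In particular,*
$$f\Big(n,\;e+(1+o_{e\to\infty}(1))\frac{\log e}{\log\log e},\;e\Big)=o(n^2).$$

This improves [2] asymptotically by a factor of six. It improves [12] for $16\le e\le24$ and for all $e\ge32$.

**Theorem 2.** *Let $e\ge3$ and $d=\lceil\log_2e\rceil+2$. Then*
$$f(n,e+d,e)=O\big(n^{2-2^{3-d}}\big)=O\big(n^{2-1/(e-1)}\big).$$

Thus a power saving costs at most one vertex more than the Sárközy–Selkow bound, and costs nothing when $e$ is a power of two. The ceiling cannot in general be replaced by a floor, since $f(n,6,3)=n^{2-o(1)}$ [10].

To strengthen the theorem of Shapira and Tyomkyn, consider the following statement, which has no degeneracy requirement.

> **G($t$).** For every $k\ge1$ and $\eta>0$, every sufficiently large $n$-vertex graph with at least $\eta n^{3/2}$ edges has $k$ vertices spanning at least $2k-t$ edges.

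**Theorem 3.** *Let $t\ge4$ and $d\ge3$ be integers.*

1. *G($t$) implies BES($t+1$).*
2. *BES($d$) implies G($d+7$).*

The hypothesis of [13] implies G($\max\{t,k_0\}$), since stars handle $k<k_0$. So part 1 obtains $d=\max\{t,k_0\}+1$ from a weaker hypothesis. Part 2 shows that this hypothesis is also necessary.

The constant deficiency conjecture itself remains open. We do show that a deficiency independent of $e$ suffices at each fixed density $\eta$, and that $(1+o(1))\log(1/\eta)/\log\log(1/\eta)$ is enough.

**Theorem 4.** *For all $k\ge3$, all $e$, and all $n\ge n_0(k,e)$, we have $f(n,e+k+2,e)\le n^2/k!$.*

### Methods and credit

The configurations in Section 4, and the dichotomy between gluing copies and finding a sunflower, come from [2], which builds on [14]. The doubling construction in Section 5 comes from [7]. We prove all the properties of these constructions that we use.

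The losses in [2] and [7] arise in obtaining *exactly* $e$ edges. We avoid them by a padding lemma (Lemma 6) and by arranging that the doubled configurations can be built one vertex and one edge at a time. Theorem 3(1) uses the auxiliary graph of [13, 14] together with a new level-set argument.

## 2. Preliminaries

Write $|F|$ for the number of edges of a 3-graph $F$. Its *deficiency* is $\delta(F)=v(F)-|F|$. For $U\subseteq V(F)$, put $\delta(U)=\delta(F[U])$. Subgraphs may have isolated vertices. Finding an $(e+d,e)$-configuration is the same as finding a subgraph with $e$ edges and deficiency at most $d$.

An $n$-vertex 3-graph is *dense* if it has at least $\eta n^2$ edges, where $\eta>0$ is fixed and $n$ is sufficiently large. Implicit constants may depend on $\eta$ and on the other fixed parameters.

A 3-graph is *linear* if any two edges share at most one vertex. If a dense 3-graph has no $(e+2,e)$-configuration, then each pair lies in fewer than $e$ edges. A greedy selection followed by a random partition then gives a dense linear tripartite subgraph. We denote its parts by $V_1,V_2,V_3$.

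We use two standard results.

**Removal lemma** [5, 8, 9]. For every $j\ge2$ and $\eta>0$ there is $\gamma>0$ such that every $n$-vertex $j$-graph with at least $\eta n^j$ edge-disjoint $(j+1)$-cliques has at least $\gamma n^{j+1}$ cliques of size $j+1$.

**Sunflower lemma** [3]. Every family of more than $v!(r-1)^v$ sets of size $v$ contains $r$ sets whose pairwise intersections are all equal.

A family $\Phi$ of embeddings $F\to H$ is *separated* if there are pairwise disjoint sets $W_u$, $u\in V(F)$, such that $\phi(u)\in W_u$ for all $\phi\in\Phi$. By a random partition, every family has a separated subfamily of relative size at least $v(F)^{-v(F)}$.

The *agreement set* of $\phi$ and $\psi$ is $\{u:\phi(u)=\psi(u)\}$. In a separated family, two images meet exactly in the image of their agreement set.

Call $X\subseteq V(F)$ *rigid* if $\delta(U)\ge\delta(F)$ whenever $X\subseteq U\subseteq V(F)$.

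**Lemma 5.** *Let $F$ have no isolated vertices, and let $e\ge2$. There is $K=K(F,e)$ with the following property. If more than $K$ members of a separated family agree on a rigid set $X$, then they include $\phi_1,\dots,\phi_e$ whose unions $S_i=\phi_1(F)\cup\dots\cup\phi_i(F)$ satisfy*
$$\delta(S_i)\le\delta(F),\qquad 1\le|S_{i+1}|-|S_i|\le|F|.$$

*Proof.* Apply the sunflower lemma to the vertex sets of the images. We obtain $e$ embeddings whose pairwise agreement sets all equal some $U$ with $X\subseteq U\subsetneq V(F)$. Each copy after the first adds $v(F)-|U|$ vertices and $|F|-|F[U]|\ge1$ edges. It therefore changes the deficiency by $\delta(F)-\delta(U)\le0$. ∎

## 3. The padding lemma

Let $T$ be the loose triangle with edges $ayz$, $xbz$, $xyc$.

A dense linear tripartite 3-graph $H$ admits $\Omega(n^3)$ embeddings of $T$ that map $a,x$ to $V_1$, map $b,y$ to $V_2$, and map $c,z$ to $V_3$. To see this, consider the graph of pairs covered by $H$. It has $|H|$ edge-disjoint triangles, so it has $\Omega(n^3)$ triangles by the removal lemma. Each of these that is not an edge of $H$ gives such an embedding.

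**Lemma 6 (padding).** *Every dense linear tripartite 3-graph $H$ has a dense spanning subgraph $H'$ with the following property. Suppose $F\subseteq H'$ has $m$ edges, and these cover $w$ vertices of $V_2$. Then for every integer $m'\in[m,2m+w]$, the 3-graph $H$ has a subgraph with exactly $m'$ edges and deficiency at most $\delta(F)+1$.*

*Proof.* Take a separated family of $\Omega(n^3)$ embeddings of $T$ as above. For some vertex $p$, the subfamily $\Psi$ of embeddings with $\phi(a)=p$ has size $\Omega(n^2)$. By linearity, a member $\phi\in\Psi$ is determined by the edge $\phi(xyc)$. It is also determined by the edge $\phi(xbz)$.

Let $H'$ have the edges $\phi(xyc)$ for $\phi\in\Psi$. Then $H'$ is dense. For $h=\phi(xyc)$, put
$$\sigma(h)=\phi(ayz),\qquad\tau(h)=\phi(xbz).$$
The map $\tau$ is injective, and $\sigma(h)$ is the unique edge through $p$ and the $V_2$-vertex of $h$. By separation, $E(H')$ and the images of $\sigma$ and $\tau$ are pairwise disjoint.

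Starting from $F$, add the vertex $p$. Next add the $w$ distinct edges $\sigma(h)$ with $h\in E(F)$, and then the $m$ edges $\tau(h)$. Each edge has at least two vertices already present when it is added, so it does not increase the deficiency. Stop when there are $m'$ edges. ∎

## 4. Proof of Theorem 1

### 4.1 The configurations

Following [2], call $(F,C)$ *nice* if $F$ has no isolated vertices, $C$ is a set of $\delta(F)+1$ vertices containing no edge, and
$$\delta(U)\ge\min\{|U\cap C|+1,\ \delta(F)\}\qquad\text{whenever }U\not\subseteq C.\tag{1}$$
If $(F,C)$ is nice and $j=\delta(F)$, then every set that properly contains a $(j-1)$-subset of $C$ is rigid.

Define $F_4$ as the union of four copies of $T$. Each copy omits one vertex of the *core* $\{a,b,c,x\}$.

| Omitted vertex | Edges |
|---|---|
| $a$ | $a^*yz,\ xbz,\ xyc$ |
| $b$ | $ayz_1,\ xb^*z_1,\ xyc$ |
| $c$ | $ay_1z,\ xbz,\ xy_1c^*$ |
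| $x$ | $ay_2z_2,\ x^*bz_2,\ x^*y_2c$ |

It has 14 vertices and 10 edges. Put $C_4=\{a,a^*,b^*,c^*,x^*\}$.

**Lemma 7.** *The pair $(F_4,C_4)$ is nice.*

*Proof.* Only (1) needs checking. The edges $xbz$ and $xyc$ miss $C_4$. Every other edge meets $C_4$ exactly once, and we view it as a graph edge labelled by that vertex. These graph edges form

- the cycle $x\,z_1\,y\,z\,y_1\,x$, with labels $b^*,a,a^*,a,c^*$, and
- the path $b\,z_2\,y_2\,c$, with labels $x^*,a,x^*$.

Fix $U\not\subseteq C_4$ and let $q=|U\cap C_4|$. Keep the graph vertices in $U$, and keep a graph edge if its ends and its label all lie in $U$. Let $\alpha\ge0$ be the number of kept vertices minus kept edges on the cycle. Let $\beta$ be the number of components kept from the path, minus the number of the triples $xbz,xyc$ contained in $U$. Then
$$\delta(U)=q+\alpha+\beta.$$
Both triples meet the path, so $\beta\ge-1$. If $\alpha+\beta\ge1$, then (1) holds. Two cases remain.

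Suppose $\alpha=\beta=0$. If $U$ misses the cycle, it contains neither triple, and then it misses the path too. This contradicts $U\not\subseteq C_4$. So the whole cycle is kept, and $\delta(U)=q\ge4$.

Suppose $\beta=-1$ and $\alpha\le1$. Then $U$ contains both triples and the whole path is kept, so $a,x^*,x,y,z\in U$. If $\alpha=0$, the whole cycle is kept, so $q=5$ and $\delta(U)=4$. If $\alpha=1$, the kept part of the cycle is a path containing $x,y,z$. Such a path uses at least two of the labels $a^*,b^*,c^*$, so $\delta(U)=q\ge4$. ∎

Now suppose $(F_j,C)$ is nice, where $j\ge4$ and $C=C_j=\{c_0,\dots,c_j\}$. For $0\le i\le j$, let $F^i$ be a copy of $F_j$ in which $C\setminus\{c_i\}$ is retained and all other vertices are new. Write $c_i^*$ for the copy of $c_i$ in $F^i$. Define
$$F_{j+1}=F^0\cup\dots\cup F^j,\qquad C_{j+1}=\{c_0^*,\dots,c_j^*,c_0\}.$$
We call $C$ the *core* of $F_{j+1}$. Each copy adds to the core equally many vertices and edges. Hence $\delta(F_{j+1})=j+1$, and $|F_{j+1}|=(j+1)|F_j|$.

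**Lemma 8.** *The pair $(F_{j+1},C_{j+1})$ is nice.*

*Proof.* The set $C_{j+1}$ meets each $F^i$ inside its copy of $C$, so it contains no edge. Fix $U\not\subseteq C_{j+1}$, and put
$$s=|U\cap C|,\quad U_i=U\cap V(F^i),\quad s_i=|U_i\cap C|,\quad g_i=\delta(U_i)-s_i.$$
Then $\delta(U)=s+\sum_i g_i$. Let $\epsilon_i\in\{0,1\}$ indicate whether $c_i^*\in U$.

If $U_i\subseteq C\cup\{c_i^*\}$, then $g_i=\epsilon_i$. Otherwise (1) gives
$$g_i\ge\min\{\epsilon_i+1,\ j-s_i\}.\tag{2}$$
Thus $g_i\ge0$ always, and $g_i\ge\epsilon_i$ if $s_i<j$. We must show that $\delta(U)\ge\min\{|U\cap C_{j+1}|+1,\ j+1\}$.

- If $s=j+1$, this is immediate.
- Suppose $s=j$, with $c_l\notin U$. If $\epsilon_i=1$ for some $i\ne l$, then $\delta(U)\ge j+1$. Otherwise $|U\cap C_{j+1}|\le2$, and $\delta(U)\ge j\ge3$.
- Suppose $s<j$, so that $\delta(U)\ge s+\sum_i\epsilon_i$. This suffices if $U$ contains a core vertex other than $c_0$. Otherwise $s\le1$ and $|U\cap C_{j+1}|=s+\sum_i\epsilon_i$. Since $U\not\subseteq C_{j+1}$, inequality (2) applies to some $i$ and gives $g_i\ge\epsilon_i+1$. ∎

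In particular, $|F_j|=5j!/12$ for all $j\ge4$.

### 4.2 Finding the configurations

The case $e\le2$ is trivial. Suppose $H$ is dense and has no $(e+k+1,e)$-configuration. We may assume $H$ is linear and tripartite. Let $H'$ be given by Lemma 6.

Since $H'$ contains $T$, padding settles the cases $3\le e\le6$ with deficiency at most 4. By taking $k$ minimal at the outset, we may therefore assume
$$k\ge4,\qquad (k-1)!<e\le k!.$$
Lemma 6 also gives the following.

> $(*)$ No subgraph of $H'$ with deficiency at most $k$ has its number of edges in $[e/2,e]$.

**Lemma 9.** *Let $F$ have no isolated vertices, with $|F|<e/2$ and $2\le j=\delta(F)\le k$. Suppose every $j$-subset of $C=\{c_0,\dots,c_j\}\subseteq V(F)$ is rigid. Let $\Phi$ be a separated family of $\Omega(n^j)$ embeddings $F\to H'$.*

*Then there are $\Omega(n^{j+1})$ tuples $(\phi_0,\dots,\phi_j)\in\Phi^{j+1}$ such that, for all $i\ne l$, the agreement set of $\phi_i,\phi_l$ contains $C\setminus\{c_i,c_l\}$ and is not rigid.*

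*Proof.* At most $K=K(F,e)$ members of $\Phi$ can agree on a rigid set. Otherwise the sizes $|S_i|$ in Lemma 5 would rise from below $e/2$ to at least $e$ in steps smaller than $e/2$, contradicting $(*)$. It follows that $|\Phi|\le Kn^j$, and that only $O(n^j)$ pairs in $\Phi^2$ have a rigid agreement set.

Let $J$ be the $j$-graph whose edges are all the sets $\phi(C\setminus\{c_i\})$. Each $\phi(C)$ is a clique of $J$. By separation, it shares an edge with the cliques of at most $(j+1)K$ members of $\Phi$. So $J$ has $\Omega(n^j)$ edge-disjoint $(j+1)$-cliques. By the removal lemma it has $\Omega(n^{j+1})$ cliques of this size.

Each such clique has one vertex $z_i$ in each class $W_{c_i}$. For each $i$, choose $\phi_i\in\Phi$ with $\phi_i(c_l)=z_l$ for all $l\ne i$. For fixed $i\ne l$, the pair $(\phi_i,\phi_l)$ determines the clique. Hence only $O(n^j)$ cliques produce a pair with a rigid agreement set. The remaining cliques give the required tuples. ∎

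We now show that $H'$ admits $\Omega(n^j)$ embeddings of $F_j$ for each $4\le j\le k$.

**The case $j=4$.** Sets of four, five and six vertices of $T$ span at most one, two and three edges, respectively. So every set of at least three vertices is rigid unless it is an edge. Apply Lemma 9 to $T$ with $C=\{a,b,c,x\}$, using embeddings into $H'$ of the kind described in Section 3.

Each resulting agreement set is either the prescribed pair of vertices of $C$, or an edge containing that pair. The only pairs of $C$ lying in an edge are $xb$ and $xc$. For these, linearity forces agreement on the whole edge. Thus the four triangles overlap exactly as in the table. This gives $\Omega(n^4)$ embeddings of $F_4$, each mapping the four vertices $b,y,y_1,y_2\notin C_4$ to $V_2$.

**From $j$ to $j+1\le k$.** We have $|F_j|\le5(k-1)!/12<e/2$. Pass to a separated subfamily of the embeddings of $F_j$, and apply Lemma 9 with $C=C_j$. By niceness, the agreement sets are exactly the sets $C_j\setminus\{c_i,c_l\}$. So the tuples give $\Omega(n^{j+1})$ embeddings of $F_{j+1}$.

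Each vertex of $F_j$ outside $C_j$ yields $j+1$ vertices of $F_{j+1}$ outside $C_{j+1}$. By induction, our copies of $F_k$ therefore have at least $4\cdot k!/4!=k!/6$ vertices in $V_2$.

**Conclusion.** Suppose first that $|F_k|\le e$. Since
$$e\le k!=2|F_k|+k!/6,$$
Lemma 6 gives an $(e+k+1,e)$-configuration in $H$, a contradiction.

Suppose instead that $|F_k|>e$. Start from the core of $F_k$ and add its $k$ constituent copies one at a time. The deficiency remains $k$ throughout. (For $k=4$, the rows of the table add $3,2,2,3$ vertices and the same numbers of edges.) Each step adds fewer than $e/2$ edges, so some stage contradicts $(*)$. This proves Theorem 1. ∎

## 5. Proof of Theorem 2

Say that $X\subseteq V(P)$ *generates* $P$ if the edges of $P$ can be ordered so that each has at most one vertex outside the union of $X$ and the earlier edges.

Adapting [7], call $A\subseteq V(P)$ *good* if $|A|=\delta(P)-1$, the set $A$ contains no edge, and
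$$\delta(U)\ge|U\cap A|+1\qquad\text{whenever }U\not\subseteq A.$$
Every set that properly contains a good set is rigid. We write $A+v$ for $A\cup\{v\}$.

**Lemma 10.** *There are 3-graphs $P_j$, $j\ge2$, without isolated vertices, together with good sets $A_j$ and vertices $v_j$, such that:*

- *$\delta(P_j)=j$ and $|P_j|=2^{j-2}$;*
- *$A_j+v_j$ generates $P_j$;*
- *$P_{j+1}$ consists of two copies of $P_j$ glued along $A_j$.*

*Proof.* Suppose a set $A$ meets every edge exactly once, and deleting $A$ from the edges leaves a tree on $V(P)\setminus A$. Then $A$ is good, and $A+v$ generates $P$ for every $v\notin A$. This observation handles the first three cases:
$$\begin{aligned}
P_2&=\{xyz\},&A_2&=\{x\},\\
P_3&=\{xy_1z_1,\ xy_2z_2\},&A_3&=\{y_1,y_2\},\\
P_4&=\{x_iy_lz_{il}:i,l\in\{1,2\}\},&A_4&=\{x_1,z_{21},z_{22}\}.
\end{aligned}$$

From $j=4$ onwards we maintain two further properties of $P=P_j$, $A=A_j$ and $v=v_j$.

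**(a)** There is a good set $B$ disjoint from $A$, and a vertex $u\ne v$, such that $u,v\notin A\cup B$ and $B+u$ generates $P$.

**(b)** $\delta(U)\ge2$ whenever $|U|\ge2$.

For $P_4$, take $B=\{x_2,z_{11},z_{12}\}$, $v=y_1$ and $u=y_2$. Property (b) holds because every edge has its own vertex $z_{il}$.

Let $P'=P^1\cup P^2$ be two copies of $P$ glued along $A$, with superscripts indicating the copy. Then $|P'|=2|P|$ and $\delta(P')=\delta(P)+1$. Define
$$A'=B^1+v^2,\qquad B'=B^2+v^1,\qquad v'=u^1,\qquad u'=u^2.$$
These have the required sizes and satisfy the disjointness conditions in (a).

The set $A'+v'$ contains $B^1+u^1$, so it generates $P^1$. The edges of $P^1$ cover $A$, and $A+v^2$ generates $P^2$. Hence $A'+v'$ generates $P'$. By symmetry, so does $B'+u'$.

For $U\subseteq V(P')$, put $U_i=U\cap V(P^i)$, $s=|U\cap A|$ and $g_i=\delta(U_i)-s$. Then $\delta(U)=s+g_1+g_2$. Since $A$ is good, $g_i\ge0$, and $g_i\ge1$ if $U_i\not\subseteq A$. This proves (b) when $U$ is not contained in one copy. Otherwise (b) is inherited from $P$.

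It remains to show that $A'$ is good, the case of $B'$ being symmetric. Clearly $A'$ contains no edge. Let $U\not\subseteq A'$, and let $\epsilon\in\{0,1\}$ indicate whether $v^2\in U$. If $U_1\not\subseteq B^1$, then
$$\delta(U)=\delta(U_1)+g_2\ge|U\cap B^1|+1+\epsilon.$$
If $U_1\subseteq B^1$, then $s=0$ and $U_2\not\subseteq\{v^2\}$. By (b),
$$\delta(U)=|U\cap B^1|+\delta(U_2)\ge|U\cap B^1|+1+\epsilon.$$
In both cases $\delta(U)\ge|U\cap A'|+1$. ∎

*Proof of Theorem 2.* We have $2^{d-3}<e\le2^{d-2}$, so in particular $2^{3-d}\ge1/(e-1)$. Suppose $H$ has $\rho n^2$ edges and no $(e+d,e)$-configuration, where $\rho\ge Mn^{-2^{3-d}}$ and $M=M(e)\ge1$ is sufficiently large.

We claim that, for $2\le j\le d$, there are at least $\gamma_j\rho^{2^{j-2}}n^j$ embeddings of $P_j$ in $H$, where $\gamma_j>0$ depends only on $j$. This is clear for $j=2$. Assume it holds for some $j<d$, and take a separated family $\Phi$ with
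$$|\Phi|\ge\gamma_j'\rho^{2^{j-2}}n^j\ge\gamma_j'Mn^{j-1},\tag{3}$$
where $\gamma_j'>0$ also depends only on $j$.

For each vertex $u\notin A_j$, at most $K=K(P_j,e)$ members of $\Phi$ can agree on $A_j+u$. Suppose otherwise, and take $S_1,\dots,S_e$ from Lemma 5. Since $|S_1|=2^{j-2}<e$, there is an $i$ with $|S_i|<e\le|S_{i+1}|$. The subgraph $S_i$ already contains $\phi_{i+1}(A_j)$. Add the vertex $\phi_{i+1}(v_j)$. Then add the missing edges of $\phi_{i+1}(P_j)$ in generating order, stopping when there are $e$ edges. Each edge brings at most one new vertex, so the final deficiency is at most $j+1\le d$, a contradiction.

By Cauchy–Schwarz, at least $|\Phi|^2/n^{j-1}$ ordered pairs of members of $\Phi$ agree on $A_j$. At most $v(P_j)K|\Phi|$ of these pairs also agree at another vertex. By (3) and the choice of $M$, at least $|\Phi|^2/(2n^{j-1})$ pairs have agreement set exactly $A_j$. These give distinct embeddings of $P_{j+1}$, which proves the claim.

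Thus $H$ contains $P_d$. This 3-graph has at least $e$ edges and is generated by $d$ vertices. Its first $e$ edges in generating order form an $(e+d,e)$-configuration, a contradiction. ∎

## 6. Proof of Theorem 3

### 6.1 G($t$) implies BES($t+1$)

We use induction on $e$. Theorem 1 covers $e\le6$. Let $e>6$, and suppose $H$ is dense and has no $(e+t+1,e)$-configuration. We may assume $H$ is linear and tripartite.

Suppose some $F\subseteq H$ has $1\le|F|\le e$ and $\delta(F)\le0$. Delete its edges. By induction, the remainder has a subgraph with $e-|F|$ edges and deficiency at most $t+1$. Its union with $F$ is a forbidden configuration. Hence
$$\delta(F)\ge1\quad\text{for every }F\subseteq H\text{ with }v(F)\ge1\text{ and }|F|\le e.\tag{4}$$

Apply Lemma 6 repeatedly to obtain dense 3-graphs $H=H_0\supseteq H_1\supseteq\dots\supseteq H_t$.

Define a bipartite graph $G$ on $V_1^2\cup V_2^2$ as follows. Join $(x_1,x_2)$ to $(y_1,y_2)$ if $x_1y_1z$ and $x_2y_2z$ are distinct edges of $H_t$ for some $z$. By linearity, $z$ is unique. We call $z$ the *colour* of this graph edge, and $x_iy_iz$ its *$i$-th triple*. The graph $G$ has at most $n^2$ vertices, and by convexity it has
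$$\sum_{z\in V_3}\deg_{H_t}(z)\big(\deg_{H_t}(z)-1\big)=\Omega(n^3)$$
edges.

Choose $m\equiv t\pmod2$ with $e-3\le2m\le e$, and put $k=(m+t)/2$. By G($t$), there is a subgraph $J\subseteq G$ with $k$ vertices and exactly $2k-t=m$ edges. Define weights on $H_t$ as follows.

- For $x\in V_1\cup V_2$, let $w(x)$ count the pairs $(u,i)\in V(J)\times\{1,2\}$ with $u_i=x$.
- For $z\in V_3$, let $w(z)$ count the edges of $J$ with colour $z$.
- For $h\in E(H_t)$, let $w(h)$ count the pairs $(g,i)\in E(J)\times\{1,2\}$ such that $h$ is the $i$-th triple of $g$.

The vertex weights sum to $2k+m$, and the edge weights sum to $2m$. We claim that
$$w(h)\le w(v)\qquad\text{whenever }v\in h.\tag{5}$$
Fix $h=xyz$ and a pair $(g,i)$ counted by $w(h)$. The two triples of $g$ are distinct, so $g$ determines $i$. This gives $w(h)\le w(z)$. Next, let $u$ be the end of $g$ in $V_1^2$, so that $u_i=x$. The other triple of $g$ is the unique edge through $u_{3-i}$ and $z$. Hence $(u,i)$ determines $g$, which gives $w(h)\le w(x)$. The case of $y$ is symmetric.

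Let $s$ be the largest vertex weight. For $1\le j\le s$, let $L_j$ consist of the vertices and edges of weight at least $j$. By (5), each $L_j$ is a subgraph of $H_t$. Moreover,
$$\sum_{j=1}^s|L_j|=2m\le e,\qquad\sum_{j=1}^s\delta(L_j)=(2k+m)-2m=t.$$
By (4), each $\delta(L_j)$ is at least 1. Therefore $s\le t$ and $\delta(L_1)\le t-s+1$. Since $L_1$ contains every $L_j$,
$$e\ge|L_1|\ge\frac{2m}{s}\ge\frac e{2s}\ge\frac e{2^s}.$$

Now pad $L_1$ a total of $s$ times, passing from $H_t$ to $H_{t-s}$. At each step, change the number of edges from $q$ to $\min\{2q,e\}$. We end with exactly $e$ edges and deficiency at most $(t-s+1)+s=t+1$, a contradiction. ∎

### 6.2 BES($d$) implies G($d+7$)

Fix $k$, and let $G$ be a large graph with $\Omega(n^{3/2})$ edges. If $k\le d+6$, a $k$-vertex star suffices. Otherwise write
$$k=2e+d+3+r,\qquad e\ge2,\quad r\in\{0,1\}.$$

If $G$ contains $K_{2,k-2}$, which has $2k-4$ edges, we are done. So assume that any two vertices have fewer than $k$ common neighbours. Then $\sum_v\deg(v)^2\le(k+1)n^2$. Consequently, the vertices of degree above $D\sqrt n$ meet at most $(k+1)n^{3/2}/D$ edges.

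Delete these vertices, for a large constant $D$. Pass to a bipartite subgraph with at least half the remaining edges, and then repeatedly delete vertices of degree below a small constant times $\sqrt n$. We may thus assume that $G$ is bipartite, has $\Omega(n)$ vertices, and has all degrees $\Theta(\sqrt n)$.

A *spider* is a tuple $(x,y_1,y_2,y_3,p_1,p_2,p_3)$ of distinct vertices in which each $xy_ip_i$ is a path. There are $\Omega(n^4)$ spiders, so we may fix a triple $(p_1,p_2,p_3)$ that occurs in $\Omega(n)$ of them. Among these spiders, each centre $x$ occurs at most $k^3$ times, and each set $\{y_1,y_2,y_3\}$ occurs at most $6k$ times. We can therefore greedily select $\Omega(n)$ spiders with distinct centres and distinct sets $\{y_1,y_2,y_3\}$.

These sets form a 3-graph on $Y=N(p_1)\cup N(p_2)\cup N(p_3)$. It is dense, because $|Y|=\Theta(\sqrt n)$. By BES($d$), some $e$ of its edges lie in a set $W\subseteq Y$ of exactly $e+d+r$ vertices.

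Take $W$, the $e$ corresponding centres, and $p_1,p_2,p_3$. These are $k$ distinct vertices, since $W$ lies on the opposite side of the bipartition from the others. Each centre has at least three neighbours in $W$, and each vertex of $W$ is adjacent to some $p_i$. So the number of edges they span is at least
$$3e+|W|=2k-(d+6+r)\ge2k-(d+7).\qquad\blacksquare$$

For a given $k$, this argument uses the hypothesis for only one value $e\le k$. Combined with Theorem 1, it shows unconditionally that every large graph with $\Omega(n^{3/2})$ edges has $k$ vertices spanning at least $2k-(1+o(1))\log k/\log\log k$ edges.

## 7. Proof of Theorem 4

We combine Theorem 1 with a component argument of the kind used in [4]. By Theorem 1 we may assume $e>k!$. Let $H$ have more than $n^2/k!$ edges. We may assume that each pair lies in fewer than $e$ edges.

Put $s=k!+k+1$, and fix $\gamma$ with $1/s<\gamma<1/k!$. Repeatedly delete vertices of degree less than $\gamma n$. At least $(1/k!-\gamma)n^2$ edges remain. By Theorem 1, the remaining 3-graph has a set $S$ of exactly $s$ vertices spanning at least $k!$ edges.

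Form a multigraph on the vertices outside $S$, with one edge $yz$ for each hyperedge $xyz$ such that $x\in S$ and $y,z\notin S$. For large $n$, it has at least
$$s(\gamma n-se)\ge n+e$$
edges. Its tree components contain fewer than $n$ edges in total. So the other components contain at least $e$ edges, and each of them has at least as many edges as vertices.

Select exactly $e-k!$ edges by taking whole components of the latter kind, followed if necessary by a connected part of one more. These edges cover at most $e-k!+1$ vertices. Together with $k!$ hyperedges inside $S$, they give $e$ hyperedges on at most
$$s+e-k!+1=e+k+2$$
vertices. ∎
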